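\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\BB}{\mathfrak{B}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[A counting Manin--Mumford theorem]{A counting form of the dynamical Manin--Mumford conjecture for polarized endomorphisms}
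\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary $q$-polarized endomorphism of a complex projective variety and a subvariety $Y$ of dimension $r\ge1$. We prove that $Y$ is preperiodic if and only if, for some $c>0$ and infinitely many $k$, it contains $ckq^{kr}$ points whose orbit has at most $k$ elements. We also prove that a non-periodic $Y$ contains only $o(q^{kr})$ unramified points of period $k$. Unlike Zariski density of preperiodic points, these criteria have no exceptions coming from abelian varieties.

The second criterion follows from a bound for unlikely intersections of orbits in families of any dimension. As an application, two $q$-polarized endomorphisms which share a positive proportion of their points of period $k$, for infinitely many $k$, have a common iterate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

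Throughout, the ground field is $\C$ and varieties are irreducible. This article shows that the invariant subvarieties of a polarized endomorphism can be recognized by counting points. Our main tool is an auxiliary differential polynomial. We evaluate it a fixed number of steps back along an orbit, where derivatives have comparatively small degree.

Let $f:X\to X$ be an endomorphism of a projective variety. It is \emph{$q$-polarized} if $f^*H\sim qH$ for an ample Cartier divisor $H$ and an integer $q\ge2$. A subvariety $Y$ is \emph{periodic} if $f^m(Y)=Y$ for some $m\ge1$, and \emph{preperiodic} if some $f^i(Y)$ is periodic. We write $R_f\subsetneq X$ for the closed set of points where the tangent map of $f$ is not injective, and we put
\begin{align*}
\Per_k(Y)&=\{z\in Y\mid f^k(z)=z\},\\
\Prep_k(Y)&=\{z\in Y\mid \text{the forward orbit of $z$ has at most $k$ elements}\}.
\end{align*}

The \emph{totally} invariant subvarieties, those with $f^{-1}(Y)=Y$, are by now well understood. Zhong \cite{Zho} bounded the number of totally invariant prime divisors by $\dim X+\rho(X)$ when $X$ is $\mathbb{Q}$-factorial and klt, even for int-amplified $f$. Higher codimension is treated in \cite{CL}, and on $\PP^n$ such subvarieties are linear \cite{LM,MY}. Periodic subvarieties can be infinite in number, and the basic problem is to detect them. S.-W.~Zhang's dynamical Manin--Mumford conjecture predicted that $Y$ is preperiodic as soon as its preperiodic points are Zariski dense. See \cite[\S1.2]{Zha}, where the growth of $\#\Per_k(Y)$ is also considered. The prediction fails \cite{GTZ}: for $E=\C/\mathbb{Z}[i]$ and $f=[3+4i]\times[5]$, the diagonal of $E\times E$ has infinitely many periodic points but is not preperiodic. Corrected versions have been proved for special classes of maps, such as split maps \cite{GNY,JY} and lifts of Frobenius \cite{Xie}. See \cite{GT} for recent progress.

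We show that the prediction becomes true for every $f$ once density is replaced by a count. By B\'ezout's theorem, $\#\Per_k(Y)=O(q^{kr})$ and $\#\Prep_k(Y)=O(kq^{kr})$, where $r=\dim Y$. Our main result describes when these orders are attained.

\begin{thm}\label{main}
Let $f$ be a $q$-polarized endomorphism of a projective variety $X$, and let $Y\subseteq X$ be a subvariety of dimension $r\ge1$.
\begin{enumerate}
\item[(1)] $Y$ is preperiodic if and only if
\[
\limsup_{k\to\infty}\frac{\#\Prep_k(Y)}{k\,q^{kr}}>0 .
\]
\item[(2)] Suppose $Y$ is not periodic. Then only $o(q^{kr})$ points of $\Per_k(Y)$ have a cycle disjoint from $R_f$. In particular, only $o(q^{kr})$ of them are repelling.
\item[(3)] Suppose $Y$ is not periodic. Then $\#\Per_k(Y)=o(q^{kr})$ under either of the following conditions:
\begin{enumerate}
\item[(a)] the orbit of some point of $Y$ ends in a cycle disjoint from $R_f$;
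\item[(b)] $f^i(Y)\not\subseteq R_f$ and $Y\not\subseteq f^i(R_f)$ for all $i\ge0$.
\end{enumerate}
With no condition, for every $\varepsilon>0$ the set of $k$ with $\#\Per_k(Y)>\varepsilon q^{kr}$ has Banach density zero.
\item[(4)] Suppose $f^m(Y)=Y$. Then $\#\Per_{mk}(Y)\ge(1-o(1))q^{mkr}$.
\end{enumerate}
\end{thm}

Part (4) is known \cite{Gue,DNT}, and is included to show that (2) and (3) single out the periodic subvarieties. Applied to the diagonal, the theorem gives the following rigidity statement.

\begin{coro}\label{coro}
Let $f$ and $g$ be $q$-polarized endomorphisms of a projective variety of dimension $n\ge1$. Then either $f^m=g^m$ for some $m\ge1$, or
\[
\#\bigl(\Fix(f^k)\cap\Fix(g^k)\bigr)=o(q^{kn}).
\]
\end{coro}

This applies also when $f$ and $g$ have the same preperiodic points, as in the example above. In that case Zariski density gives no information.

Parts (2) and (3) come from a theorem on families. A \emph{marked family} $(V,\XX,f,x)$ consists of a smooth variety $V$ of dimension $r\ge1$, a closed subscheme $\XX\subseteq V\times\PP^N$, a $V$-morphism $f:\XX\to\XX$, and a section $x:V\to\XX$. We require that, locally on $V$, the map $f$ is given by forms of degree $q\ge2$ without common zero on $\XX$. Put $K=\C(V)$ and $x_k=f^k\circ x\in\XX(K)$.

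\begin{thm}\label{family}
Let $(V,\XX,f,x)$ be a marked family, let $O$ be the Zariski closure of $\{x_k\}$ in $\XX_K$, and let $n=\dim O$. Let $Z\subseteq\XX$ be closed. Assume that
\[
n>r\qquad\text{and}\qquad\dim(Z_K\cap O)<n-r.
\]
Let $\Gamma_k$ be the set of isolated points of $\{p\in V\mid x_k(p)\in Z\}$. Then for every $\varepsilon>0$ the set of $k$ with $\#\Gamma_k>\varepsilon q^{kr}$ has Banach density zero. Moreover $\#\Gamma_k=o(q^{kr})$, provided that
\begin{enumerate}
\item[(U)] for some $p\in V$, the orbit of $x(p)$ ends in a cycle along which the fibre map $f_p$ is unramified.
\end{enumerate}
\end{thm}

Take for instance $Z=x(V)$. Whenever $n>r$, there are only $o(q^{kr})$ isolated parameters at which the marked point lies on an unramified cycle of period dividing $k$.

Theorem \ref{family} is a bound for greatest common divisors, counted without multiplicity. For $r=1$, much stronger bounds are known on tori \cite{AR} and for pairs of polynomials \cite{HT}. Over number fields the corresponding problem is tied to Vojta's conjecture \cite{BCZ,Sil}. Our proof is modelled on the use of jets by Yamanoi \cite{Yam} and Noguchi--Winkelmann--Yamanoi \cite{NWY} for entire curves in semi-abelian varieties. There the group structure makes derivatives small. Here there is no group, and we use instead that the derivatives of $x_{k-j}$ have degree about $q^{-j}$ times that of $x_k$.

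We do not prove the corrected Manin--Mumford conjecture itself; see Remark \ref{last}. Section \ref{s2} collects the preliminaries. We prove Theorem \ref{family} in Section \ref{s3}, and Theorem \ref{main} and Corollary \ref{coro} in Section \ref{s4}.

\section{Preliminaries}\label{s2}

\subsection{Notation and terminology}
Let $f:X\to X$ be $q$-polarized. Replacing $H$ by a multiple, we embed $X$ in $\PP^N$ so that $f$ is given by forms of degree $q$. The map $f$ is finite. For $i<k$ the set $\{f^k=f^i\}$ is finite too, since a curve $C$ in it would satisfy $q^k(H\cdot C)=q^i(H\cdot C)$. This set is cut out by forms of degree at most $2q^k$.

The degree of a locally closed subvariety of projective space is the degree of its closure. If $V\subseteq\A^M$ is affine, the degree of $G\in\OO(V)$ is the least degree of a polynomial representing it. A set $S\subseteq\N$ has \emph{Banach density zero} if $\#(S\cap I)=o(\#I)$ uniformly over intervals $I$. A \emph{progression} is an infinite arithmetic progression in $\N$.

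\subsection{B\'ezout inequalities and Hilbert functions}

\begin{lem}\label{bez}
Let $W$ be a locally closed subvariety of projective space, of dimension $w$. Let $\Gamma$ consist of isolated points of the common zero locus in $W$ of some forms of degree at most $d$, where $d\ge1$. Then $\#\Gamma\le d^w\deg W$. If a form $G$ of degree $e$ does not vanish identically on $W$, then it vanishes at no more than $ed^{w-1}\deg W$ points of $\Gamma$. If moreover $W$ is smooth, then
\[
\sum_{p\in\Gamma}\ord_pG\le ed^{w-1}\deg W.
\]
\end{lem}

\begin{proof}
We show by induction on the dimension that
\[
\sum_{p\in\Gamma}\mult_pW'\le d^{\dim W'}\deg W'
\]
for every closed subvariety $W'\subseteq W$. This is clear if $W'$ is a point or misses $\Gamma$. Otherwise one of the given forms does not vanish identically on $W'$. Its divisor on $W'$ has degree at most $d\deg W'$, and multiplicity at least $\mult_pW'$ at each $p\in\Gamma\cap W'$ (cf.~\cite[Theorem 14.9]{Mat}). So the induction applies. Now take for $W'$ either $W$ or the components of the divisor of $G$.
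\end{proof}

We use two standard facts over a field of characteristic zero.

\begin{lem}[cf.~{\cite[Example 12.3.1]{Ful}} and \cite{Cha}]\label{hilb}
Let $U\subseteq\PP^N$ be a projective variety of dimension $n$.
\begin{enumerate}
\item[(1)] If a closed subset of $U$ is cut out by forms of degree $e$, then its geometric components $C$ satisfy $\sum_Ce^{\dim C}\deg C\le e^n\deg U$.
\item[(2)] The restrictions to $U$ of the forms of degree $d$ span a space of dimension at least $\binom{d+n}{n}\ge d^n/n!$, and at most $\binom{d+n}{n}\deg U\le(d+1)^n\deg U$.
\end{enumerate}
\end{lem}

\subsection{Periodic points}

\begin{lem}\label{per}
Let $\psi$ be a $Q$-polarized endomorphism of a projective variety $Y$ of dimension $r$.
\begin{enumerate}
\item[(1)] Over any algebraically closed field, the periodic points of $\psi$ are Zariski dense.
\item[(2)] Over $\C$, for every proper closed subset $B\subseteq Y$, the map $\psi^a$ has at least $(1-o(1))Q^{ar}$ fixed points outside $B$, as $a\to\infty$.
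\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[Theorem 5.1]{Fak}. On a resolution of $Y$, the map $\psi$ induces a meromorphic map with dynamical degrees $1,Q,\dots,Q^r$. By \cite[Theorem 1.1]{DNT} (see also \cite{Gue}), its repelling points of period $a$, each with weight $Q^{-ar}$, equidistribute to a probability measure which charges no proper subvariety. This gives (2).
\end{proof}

\subsection{Differential relations along an orbit}\label{s24}
Let $(V,\XX,f,x)$ be a marked family. We call it \emph{standard} if
\begin{itemize}
\item $V\subseteq\A^M$ is affine and has \'etale coordinates $t=(t_1,\dots,t_r)$;
\item $f$ is given by forms with coefficients in $\OO(V)$;
\item $x$ is given by a tuple $\xi_0\in\OO(V)^{N+1}$ without common zero.
\end{itemize}
In general $V$ is covered by finitely many open sets over which the family is standard.

In a standard family, iterating the forms gives tuples $\xi_k=(\xi_{k,0},\dots,\xi_{k,N})$ without common zero which represent $x_k$. For some constant $c_1\ge1$,
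\begin{equation}\label{deg}
\deg\xi_{k,c}\le c_1q^k\qquad\text{for all $k$ and $c$}.
\end{equation}
The derivations $\partial_i=\partial/\partial t_i$ raise degrees in $\OO(V)$ by a bounded amount. Since $\C$ is uncountable, we can choose the coordinates of $\PP^N$ so that $\xi_{k,0}\ne0$ for all $k$. Under (U), we also arrange that the finite orbit of $x(p)$ avoids the hyperplane at infinity. Let $u=(u_1,\dots,u_N)$ be the affine coordinates, and put
\[
y_k=u(x_k)=(\xi_{k,c}/\xi_{k,0})_{1\le c\le N}\in K^N.
\]

A \emph{differential polynomial} is a polynomial over $K$ in the symbols $\partial^\alpha u_c$. It can be evaluated at any $y\in K^N$. This notion does not depend on the choice of $t$. We call a subset of $\N$ \emph{negligible} if it is finite, in case (U) holds for the original family, and if it has Banach density zero otherwise.

\begin{pro}\label{ML}
For every differential polynomial $Q$, the set $\{k\mid Q(y_k)=0\}$ is the union of finitely many progressions and a negligible set.
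\end{pro}

\begin{proof}
Let $s$ be the order of $Q$. By the Leibniz rule, the tuples $(\partial^\alpha\xi_k)_{|\alpha|\le s}$ form an orbit of a polynomial self-map of an affine space over $K$. The equation $Q(y_k)=0$ is a closed condition on this tuple. By \cite{BGT15}, the times at which an orbit of a continuous self-map of a Noetherian space meets a closed set form a finite union of progressions and a set of Banach density zero. This settles the case without (U).

Now assume (U). We follow Skolem's method, as in the case of \'etale maps \cite{BGT10}. Fix $k_0$ such that $z=x_{k_0}(p)$ is periodic, and let $\psi=f^m$ fix $z$. Let $\mm$ be the maximal ideal of $\OO_{\XX,z}$. As $\psi$ is a $V$-morphism which is unramified on the fibre at $z$, the map $\psi^*$ is bijective on $\mm/\mm^2$. Hence it is bijective on every $\OO_{\XX,z}/\mm^e$, with eigenvalues in the group $\Lambda\subseteq\C^*$ generated by its eigenvalues on $\mm/\mm^2$. Replacing $m$ by a multiple, we may assume that $\Lambda$ is torsion free. One $m$ works for all points of the cycle.

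We have $y_{k_0+mi}=x_{k_0}^*((\psi^*)^iu)$. So each Taylor coefficient of $y_{k_0+mi}$ at $p$ is, as a function of $i\ge0$, a finite sum $\sum_{\lambda\in\Lambda}P_\lambda(i)\lambda^i$ with polynomials $P_\lambda$. Such functions form a ring. Write $Q$ in local coordinates at $p$ and clear its denominators. Then each Taylor coefficient of $Q(y_{k_0+mi})$ is again such a function.

Since $\Lambda$ is torsion free, the Skolem--Mahler--Lech theorem \cite{Lec} shows that such a function either is zero or has finitely many zeros. Therefore $Q(y_{k_0+mi})=0$ holds for all $i$, or for finitely many $i$. Letting $k_0$ run through the classes modulo $m$ completes the proof.
\end{proof}

For $Y\subseteq X$ as in Theorem \ref{main} and a resolution $V\to Y$, the product $V\times X$ with the tautological section is a marked family. We call it the family of $Y$.

\begin{lem}\label{closure}
Suppose $Y$ is not preperiodic. Then there are $m,k_0\ge1$ and subvarieties $U_0,\dots,U_{m-1}\subseteq X$ of a common dimension $n>r$, with $f^m(U_a)=U_a$, such that the following holds. For every progression of integers $k\ge k_0$ with $k\equiv a\pmod m$, the Zariski closure of the corresponding points $x_k$ in $X_K$ is $(U_a)_K$.
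\end{lem}

\begin{proof}
The closures of the tails $\{x_k\}_{k\ge k_0}$ stabilize to a closed set $\Omega\subseteq X_K$ with $f(\Omega)=\Omega$. So $f$ permutes the components of $\Omega$. They form a single cycle, of some length $m$, because a tail of the orbit is dense in $\Omega$. They have the same dimension $n$ because $f$ is finite.

Each component has dense $K$-points, so it is geometrically irreducible. By Lemma \ref{per}(1) it has dense periodic points. These are defined over $\C$, since every $\Fix(f^k)$ is finite. Hence the components have the form $(U_a)_K$, and we number them so that $x_k\in(U_a)_K$ for $k\equiv a$, $k\ge k_0$. Finitely many forward images of the closure along any progression cover a tail of the orbit. So this closure has dimension $n$, and equals $(U_a)_K$ for a progression as in the statement.

Finally $f^k(Y)\subseteq U_a$. If $n=r$, then $f^k(Y)=U_a$ would be periodic.
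\end{proof}

\section{Proof of Theorem \ref{family}}\label{s3}

We must show that $S=\{k\mid\#\Gamma_k>\varepsilon q^{kr}\}$ is negligible for every $\varepsilon>0$. By passing to a finite open cover of $V$, we may assume that the family is standard. By \eqref{deg}, the set $\{p\mid x_k(p)\in Z\}$ is cut out by functions of degree at most $c_2q^k$, for some constant $c_2\ge1$. Put $C_0=c_1c_2^{r-1}\deg V$.

Suppose that $S$ is not negligible. Choose an ultrafilter on $\N$ which contains $S$ and no negligible set. We say \emph{almost all $k$} for the members of a set in this ultrafilter. Proposition \ref{ML} gives the following.
\begin{enumerate}
\item[$(*)$] If finitely many differential polynomials vanish at $y_k$ for almost all $k$, then they vanish along a progression which contains almost all $k$.
\end{enumerate}

Let $U\subseteq\XX_K$ be the smallest closed set which contains $x_k$ for almost all $k$. It is irreducible and lies in $O$. By $(*)$, finitely many forward images of $U$ cover a tail of the orbit, so $\dim U=n$. Let $Z_K$ be cut out by forms of degree $e_0\ge1$. We fix integers $b\ge e_0$ and $\ell\ge2$ with
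\begin{equation}\label{bl}
b^{r+1}>2^n\,n!\,e_0^{r+1}(\deg U)\,\ell^r\qquad\text{and}\qquad\frac{3C_0b}{\ell}<\frac{\varepsilon}{2}.
\end{equation}
This is possible: take $\ell=\lambda^{r+1}$ and $b=C\lambda^r$, with $C$ large and then $\lambda$ large.

We shall construct, for a suitable $j$, a differential polynomial whose value at $y_{k-j}$ is nonzero, has degree $O(bq^k)$, and vanishes to order $\ell$ at most points of $\Gamma_k$. We take four steps.

\subsection*{Step 1. The relations among the jets}
Put $A=\OO(V)[u]$. Introduce variables $v=(v_{c,\alpha})$ for $1\le c\le N$ and $0<|\alpha|<\ell$. For $\Phi\in A[v]$ and $y\in K^N$, let $\Phi[y]\in K$ be the result of substituting $u=y$ and $v_{c,\alpha}=\partial^\alpha y_c/\alpha!$. For $j\ge0$, consider the prime ideal
\[
I^{(j)}=\{\Phi\in A[v]\mid\Phi[y_{k-j}]=0\text{ for almost all }k\},
\]
and put $I=I^{(0)}$. The ideal $I\cap A$ defines $U\cap\A^N_K$.

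\begin{claim}\label{shift}
There is $m\ge1$ such that $I^{(j)}=I$ and $f^j(U)\subseteq U$ for every multiple $j$ of $m$.
\end{claim}

\begin{proof}
By $(*)$, the generators of $I$ vanish along a progression $P$ which contains almost all $k$. Let $m$ be its difference, and let $m\mid j$. The points $x_k$ with $k\in P$ are dense in $U$, so $f^j(U)\subseteq U$. Also $k-j\in P$ for almost all $k$, so $I\subseteq I^{(j)}$.

On the other hand, the derivatives of $y_k$ of order less than $\ell$ are fixed rational functions of those of $y_{k-j}$. Thus the fraction field of $A[v]/I$ embeds into that of $A[v]/I^{(j)}$. Comparing transcendence degrees, we see that the two prime ideals are equal.
\end{proof}

Let $\varphi(d)$ be the dimension over $K(U)$ of the space spanned by the monomials $v^\nu$ of degree $|\nu|\le d$ in $K(U)[v]/IK(U)[v]$. Choose sets of monomials $\BB_0\subseteq\BB_1\subseteq\cdots$ such that $\BB_d$ is a basis of this space consisting of monomials of degree at most $d$. The function $\varphi$ is positive and eventually polynomial. So we can fix $a\ge1$ with
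\[
\varphi(a+\ell)\le2\varphi(a).
\]
There are $h\in A\setminus I$ and $\rho_{\nu\mu}\in A$ such that
\begin{equation}\label{rel}
h\,v^\nu\equiv\sum_{v^\mu\in\BB_{|\nu|}}\rho_{\nu\mu}v^\mu\pmod I\qquad\text{for all }|\nu|\le a+\ell.
\end{equation}
We call $y\in K^N$ \emph{admissible} if $h[y]\ne0$ and $\Phi[y]=0$ for all $\Phi\in I$. By Claim \ref{shift}, if $m\mid j$ then $y_{k-j}$ is admissible for almost all $k$.

\subsection*{Step 2. Vanishing to order $\ell$ costs few conditions}
The functions $(t,u)$ are \'etale coordinates on $V\times\A^N$. Differential operators on $A[1/h]$ are taken with respect to them, with coefficients in $A[1/h]$. We identify a tuple $F=(F_\mu)\in A^{\BB_a}$ with the polynomial $\sum F_\mu v^\mu$.

\begin{claim}\label{oper}
There are at most $2\ell^r\varphi(a)$ linear differential operators $P:A^{\BB_a}\to A[1/h]$ with the following property. Let $y$ be admissible and regular at $p\in V$. Put $z=(p,y(p))$, and assume $h(z)\ne0$. If $(PF)(z)=0$ for all these operators $P$, then $\ord_pF[y]\ge\ell$.
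\end{claim}

\begin{proof}
Put $\tau=t(p)-t$. In this proof $v$ stands for its value at $y$, and congruences are modulo $\mm_p^\ell$. Taylor's formula, expanded at the variable point rather than at $p$, reads
\[
y_c-y_c(p)\equiv-\sum_{0<|\alpha|<\ell}v_{c,\alpha}\tau^\alpha .
\]
We substitute this into the Taylor expansion at $z$ of a function $w\in A[1/h]$. We obtain
\begin{equation}\label{taylor}
w[y]\equiv w(z)+\sum_{0<|\beta|<\ell}\ \sum_{|\nu|\le|\beta|}(D_{\beta\nu}w)(z)\,\tau^\beta v^\nu ,
\end{equation}
where the $D_{\beta\nu}$ are universal differential operators with constant coefficients.

We assert that whenever $|\nu|\le a+|\beta|$, there are differential operators $P_{\gamma\mu}$, depending on $\beta$ and $\nu$ but not on $w$, $y$ or $p$, such that
\begin{equation}\label{nf}
w[y]\,\tau^\beta v^\nu\equiv\sum_{|\gamma|<\ell}\ \sum_{v^\mu\in\BB_{a+\ell}}(P_{\gamma\mu}w)(z)\,\tau^\gamma v^\mu .
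\end{equation}
We use descending induction on $|\beta|$. For $|\beta|\ge\ell$ the left side is congruent to zero. Let $|\beta|<\ell$. By \eqref{rel} we may assume that $v^\nu\in\BB_{a+|\beta|}$, after multiplying $w$ by the functions $\rho_{\nu\mu}/h$. Now apply \eqref{taylor}. The term $w(z)\tau^\beta v^\nu$ has the required form. Every other term is $(D_{\beta'\nu'}w)(z)$ times a monomial $\tau^{\beta+\beta'}v^{\nu+\nu'}$ with $|\beta'|>0$ and $|\nu+\nu'|\le a+|\beta+\beta'|$. The inductive hypothesis, applied to the function $1$, puts this monomial in the required form. This proves \eqref{nf}.

Apply \eqref{nf} with $\beta=0$ to the terms of $F$, and add. This gives one operator for each pair $(\gamma,\mu)$. There are at most $\ell^r\varphi(a+\ell)\le2\ell^r\varphi(a)$ such pairs.
\end{proof}

We fix $e\ge\deg_uh$ such that, for each of these operators and every $d$, the function $h^ePF$ lies in $A$ and has $u$-degree at most $d+e'$ whenever all $F_\mu$ have $u$-degree at most $d$. Here $e'$ is a constant independent of $d$. So far no choice depends on $j$. We now fix a multiple $j$ of $m$ with
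\begin{equation}\label{jj}
q^j\ge\max\{\ell a,\ e'+1\}\qquad\text{and}\qquad C_0(e+2)q^{-j}<\varepsilon/2 .
\end{equation}
Put $d=bq^j$ and $Z_j=U\cap f^{-j}(Z_K)$, with the reduced structure.

\subsection*{Step 3. The auxiliary polynomial}

\begin{claim}\label{aux}
There is $F\in A^{\BB_a}$ of $u$-degree at most $d$ such that $F\notin I$, and such that all the functions $h^ePF$ vanish on $Z_j\cap\A^N_K$.
\end{claim}

\begin{proof}
Choose a maximal set of monomials $u^\iota$ of degree at most $d$ which are linearly independent over $K$ on $U$. We look for $F_\mu=\sum_\iota c_{\mu\iota}u^\iota$ with $c_{\mu\iota}\in\OO(V)$. If some $c_{\mu\iota}$ is nonzero, then $F\notin I$, because $\BB_a$ is linearly independent over $K(U)$. By Lemma \ref{hilb}(2), the number of unknown functions is
\[
n_1\ge\varphi(a)\,b^nq^{jn}/n!.
\]

The map $f^j:U\to U$ is finite, so $\dim Z_j\le n-r-1$. Moreover $Z_j$ is cut out in $U$ by forms of degree $e_0q^j$, and $d+e'+1\le2bq^j$. By Lemma \ref{hilb}, the polynomials of degree at most $d+e'$ restrict on $Z_j\cap\A^N_K$ to a $K$-space of dimension at most
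\[
\sum_C(2bq^j)^{\dim C}\deg C\le\Bigl(\frac{2b}{e_0}\Bigr)^{n-r-1}(e_0q^j)^n\deg U ,
\]
where $C$ runs through the geometric components of $Z_j$. So the required vanishing is a system of
\[
n_2\le2\ell^r\varphi(a)\,(2b)^{n-r-1}e_0^{r+1}q^{jn}\deg U
\]
homogeneous linear differential equations in the $c_{\mu\iota}$, with coefficients in $K$. By \eqref{bl} we have $n_2<n_1$.

After we clear denominators, the system is a $\C$-linear map $\OO(V)^{n_1}\to\OO(V)^{n_2}$ which raises degrees by a bounded amount. The dimension of the space of functions of degree at most $s$ is eventually a polynomial in $s$. As $n_2<n_1$, the map has a nonzero kernel.
\end{proof}

Let $T$ be the closed set of points $z\in\XX\cap(V\times\A^N)$ at which $I\cap A$ vanishes and $f^j(z)\in Z$. Its generic fibre over $V$ is $Z_j\cap\A^N_K$. Hence there is a nonzero $\delta\in\OO(V)$ such that all $h^ePF$ vanish on $T\cap\{\delta\ne0\}$.

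\subsection*{Step 4. Counting the points}
For almost all $k$, the point $y=y_{k-j}$ is admissible. Also $F[y]\ne0$ for almost all $k$, since $F\notin I=I^{(j)}$. For such $k$, write $\xi=\xi_{k-j,0}$ and put
\[
G=\xi^{\,d+\ell a}F[y],\qquad G'=\delta\,\xi^{\,e+1}h[y].
\]
Each $\xi^\ell\,\partial^\alpha y_c$ with $|\alpha|<\ell$ is regular, of degree at most $\ell c_1q^{k-j}+O(1)$. Here $O(1)$ is independent of $k$. So $G$ and $G'$ are nonzero elements of $\OO(V)$. By \eqref{jj}, for large $k$ we have
\[
\deg G\le(d+\ell a)c_1q^{k-j}+O(1)\le3c_1bq^k,\qquad\deg G'\le(e+2)c_1q^{k-j}.
\]

Let $p\in\Gamma_k$ with $G'(p)\ne0$. Then $y$ is regular at $p$. The point $z=x_{k-j}(p)$ lies in $T$, and $\delta(p)h(z)\ne0$. Thus all $PF$ vanish at $z$, and Claim \ref{oper} gives $\ord_pG\ge\ell$. We apply Lemma \ref{bez} to $G$ for these points, and to $G'$ for the remaining points of $\Gamma_k$. This gives
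\[
\#\Gamma_k\le(c_2q^k)^{r-1}\deg V\Bigl(\frac{\deg G}{\ell}+\deg G'\Bigr)\le C_0\Bigl(\frac{3b}{\ell}+\frac{e+2}{q^j}\Bigr)q^{kr}<\varepsilon q^{kr}
\]
for almost all $k$. But almost all $k$ lie in $S$. This contradiction proves Theorem \ref{family}. \qed

\section{Proof of Theorem \ref{main}}\label{s4}

We shall often use the following consequence of Lemma \ref{bez}. A fixed proper closed subset of $Y$ contains $O(q^{k(r-1)})$ points with $f^k=f^i$, uniformly in $i<k$.

\subsection{The proof of Theorem \ref{main} (2), (3) and (4)}
Part (4) is Lemma \ref{per}(2). Assume now that $Y$ is not periodic.

Suppose first that $Y$ is preperiodic. Its periodic points lie in the cycle of subvarieties in which the orbit of $Y$ ends. This cycle meets $Y$ in a proper closed subset, so $\#\Per_k(Y)=O(q^{k(r-1)})$.

Suppose next that $Y$ is not preperiodic. We apply Theorem \ref{family} to the family of $Y$, with $Z=x(V)$. By Lemma \ref{closure} we have $n>r$, and $Z_K$ is a point. Over the open set where $V\to Y$ is an isomorphism, $\Gamma_k$ coincides with $\Per_k(Y)$. Hence
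\[
\#\Per_k(Y)\le\#\Gamma_k+O(q^{k(r-1)}).
\]
This proves the last assertion of (3). It also proves (3) under condition (a), which is (U). Part (2) follows: if (a) fails, there are no points to count.

It remains to prove (3) when (b) holds and (a) fails. Then every $z\in\Per_k(Y)$ satisfies $f^i(z)\in R_f$ for some $0\le i<k$. Fix $s\ge1$, and let $R_f$ be cut out by forms of degree $e$. Since $f^i(Y)\not\subseteq R_f$, some form of degree $eq^i$ vanishes on $f^{-i}(R_f)$ but not on $Y$. By Lemma \ref{bez}, the indices $i\le k-s$ account for at most
\[
\sum_{i\le k-s}eq^i(2q^k)^{r-1}\deg Y\le Cq^{kr-s}
\]
points, where $C$ is independent of $k$ and $s$. If $i>k-s$, then $z=f^{k-i}(f^i(z))$ lies in $Y\cap\bigcup_{1\le l<s}f^l(R_f)$. This is a fixed proper closed subset of $Y$. So $\limsup q^{-kr}\#\Per_k(Y)\le Cq^{-s}$ for every $s$, and (3) is proved.

\subsection{The proof of Theorem \ref{main} (1) when $Y$ is not preperiodic}
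For $0\le i<k$ put $\Gamma_{i,k}=\{z\in Y\mid f^k(z)=f^i(z)\}$. These sets cover $\Prep_k(Y)$, and each has $O(q^{kr})$ points. So it suffices to show that, for every $\varepsilon>0$, the set
\[
S_k=\{i<k\mid\#\Gamma_{i,k}\ge\varepsilon q^{kr}\}
\]
has $o(k)$ elements. The idea is to find many indices $i\in S_k$ whose points $x_i$ are in general position, and to cut out all the corresponding sets $\Gamma_{i,k}$ by one system of equations. We need the following form of the classical Casoratian criterion.

\begin{claim}\label{cas}
Let $\psi$ be a polarized endomorphism of a projective variety $U$, and let $w_1,\dots,w_J\in\C(U)$ be linearly independent over $\C$. Then
\[
\det(w_c\circ\psi^l)_{1\le c\le J,\ 0\le l<J}\ne0.
\]
\end{claim}

\begin{proof}
Let $\sigma=\psi^*$. On the normalization of $U$, pulling back by $\psi$ multiplies the degree of every divisor by the same factor, which is greater than one. So a rational function fixed by $\sigma$ has no poles, and the fixed field of $\sigma$ is $\C$.

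Suppose the determinant vanishes. Then some vector $\sigma^l(w)$ with $l<J$ lies in the $\C(U)$-span of its predecessors. This span $E$ is a proper subspace of $\C(U)^J$, and $\sigma(E)\subseteq E$. The reduced echelon basis of $E$ is unique, so its entries are fixed by $\sigma$. Thus $E$ is defined over $\C$. Since $w\in E$, the $w_c$ are linearly dependent over $\C$, a contradiction.
\end{proof}

Take a smooth affine open set $V\subseteq Y$ over which the family of $Y$ is standard. We use the notation of Subsection \ref{s24} and Lemma \ref{closure}. Suppose that $\#S_k$ is not $o(k)$. Then there are $\eta>0$ and a class $a$ modulo $m$ such that, for infinitely many $k$, at least $\eta k$ elements of $S_k$ lie in this class. We consider only such $k$, and put $U=U_a$.

For $D\ge1$, let $w_1,\dots,w_J$ be monomials in $u$ which form a basis of the polynomials of degree at most $D$ on $U$. We have $J\ge D^n/n!$ and $n>r$. So we can fix $D$ with
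\begin{equation}\label{D}
J\varepsilon/2>\bigl((2D+2)c_1\bigr)^r\deg V .
\end{equation}
Let $j$ be a large integer, to be chosen below in terms of $D$ and $\varepsilon$.

By Szemer\'edi's theorem \cite{Sze}, there is an integer $L$ such that every subset of density at least $\eta/4$ in an interval of length $L$ contains $J$ terms in arithmetic progression. For each multiple $g\le L$ of $m$, apply Claim \ref{cas} to $\psi=f^g|_U$. By Proposition \ref{ML} and Lemma \ref{closure}, the indices $i\equiv a\pmod m$ with
\[
\det\bigl(w_c(y_{i+lg})\bigr)_{c,l}=0
\]
form a set of density zero. We remove from $S_k$ all these indices, those in other classes, and those outside $[k_0,k-j]$. For large $k$, at least $\eta k/2$ indices remain. Hence we find $i_0<\dots<i_{J-1}\le k-j$ in $S_k$ such that the points $z_l=y_{i_l}\in K^N$ satisfy
\[
\Delta:=\det\bigl(w_c(z_l)\bigr)\ne0 .
\]

Let $L_l\in K[u]$ be the linear combination of the $w_c$ with $L_l(z_l)=1$ and $L_l(z_{l'})=0$ for $l'\ne l$. Put $\xi=\prod_l\xi_{i_l,0}$ and $\delta=\xi^D\Delta\in\OO(V)$. For $1\le c\le N$ define
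\[
G_c(u)=\xi\,\delta^2\sum_lL_l(u)^2\,(u_c-z_{l,c}).
\]
By Cramer's rule, $G_c$ lies in $\OO(V)[u]$ and has $u$-degree at most $2D+1$. Its coefficients, as well as $\xi\delta$, have degree at most $C_Dq^{k-j}$, where $C_D$ is independent of $j$ and $k$. If $j$ is large, the regular functions
\begin{equation}\label{GG}
\xi_{k,0}^{\,2D+1}\,G_c(y_k),\qquad1\le c\le N,
\end{equation}
therefore have degree at most $(2D+2)c_1q^k$.

Let $\Gamma'_l=\Gamma_{i_l,k}\cap V\cap\{\xi\delta\ne0\}$. By Lemma \ref{bez}, this set omits at most $C'_Dq^{kr-j}+O(q^{k(r-1)})$ points of $\Gamma_{i_l,k}$, where $C'_D$ is again independent of $j$ and $k$. So $\#\Gamma'_l\ge\varepsilon q^{kr}/2$ if $j$, and then $k$, is large. The sets $\Gamma'_l$ are disjoint, since the points $z_l(p)$ are distinct wherever $\xi\delta(p)\ne0$.

Let $p\in\Gamma'_l$. Modulo the square of the ideal $(u-z_l)$, we have
\[
G_c\equiv\xi\delta^2(u_c-z_{l,c}).
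\]
By Nakayama's lemma, the $G_c$ generate the ideal of the section $u=z_l$ near $(p,z_l(p))$. So near $p$, the common zero locus of \eqref{GG} is the finite set $\Gamma_{i_l,k}$. Thus $p$ is an isolated zero of \eqref{GG}, and Lemma \ref{bez} gives
\[
J\varepsilon q^{kr}/2\le\sum_l\#\Gamma'_l\le\bigl((2D+2)c_1q^k\bigr)^r\deg V .
\]
This contradicts \eqref{D}. Therefore $\#\Prep_k(Y)=o(kq^{kr})$.

\subsection{The proof of Theorem \ref{main} (1) when $Y$ is preperiodic}
Suppose that $Y'=f^s(Y)$ has period $m$. Put $\psi=f^m|_{Y'}$ and $Q=q^m$. A point of $Y'$ whose $\psi$-orbit has at most $k$ elements is the image of a point of $\Prep_{mk+s}(Y)$. So it suffices to find $ckQ^{kr}$ such points of $Y'$ for all large $k$, with $c>0$ fixed.

We first count preimages, as in \cite{BD}. Let $B_0\subsetneq Y'$ be a closed set outside which every point has $Q^r$ preimages. For $z\in Y'$ put $n_l=\#\psi^{-l}(z)$. Then
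\[
n_{l+1}\ge Q^r\bigl(n_l-\#(\psi^{-l}(z)\cap B_0)\bigr).
\]
By Lemma \ref{bez}, $\#(\psi^{-l}(z)\cap B_0)\le CQ^{l(r-1)}$ with $C$ independent of $z$ and $l$. Choose $l_0$ with $C\sum_{l\ge l_0}Q^{-l}\le1/2$, and put $B=\bigcup_{l<l_0}\psi^l(B_0)$. For $z\notin B$ we obtain $n_l\ge Q^{lr}/2$ for all $l$.

For large $a$, there are at least $Q^{ar}/2$ points $z\notin B$ of exact period $a$. This follows from Lemma \ref{per}(2), since the proper divisors of $a$ contribute only $O(Q^{ar/2})$ points. Let $k/2\le a\le k$. Each such $z$ has at least $Q^{(k-a)r}/2$ preimages under $\psi^{k-a}$, and their orbits have at most $k$ elements. Such a preimage determines $a$, which is its eventual period, and hence determines $z$. In total we get at least $kQ^{kr}/8$ points. This completes the proof of Theorem \ref{main}. \qed

\subsection{The proof of Corollary \ref{coro}}
Let $X$ be the variety on which $f$ and $g$ act. The map $f\times g$ is $q$-polarized, and
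\[
R_{f\times g}=(R_f\times X)\cup(X\times R_g).
\]
Every forward image of the diagonal maps onto both factors. No component of a forward image of $R_{f\times g}$ does. So the diagonal satisfies condition (b) of Theorem \ref{main}(3). It is periodic if and only if $f^m=g^m$ for some $m\ge1$, and the corollary follows. \qed

\begin{remark}\label{last}
We point out two limits of these results. First, we do not prove that the periodic points of a non-special subvariety are Zariski non-dense, and the method gives no power saving. The term $o(q^{kr})$ cannot be replaced by $O(q^{k(r-1)})$, as the example in the introduction shows. Second, when both (a) and (b) fail in Theorem \ref{main}(3), we cannot rule out a set of exceptional $k$ of Banach density zero. Condition (U) enters only through Proposition \ref{ML}. So the dynamical Mordell--Lang conjecture, applied to the polynomial map in the proof of that proposition, would remove this exception.
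\end{remark}

\begin{thebibliography}{BGT15}

\bibitem[AR]{AR} N.~Ailon and Z.~Rudnick, \emph{Torsion points on curves and common divisors of $a^k-1$ and $b^k-1$}, Acta Arith. 113 (2004).

\bibitem[BGT10]{BGT10} J.~Bell, D.~Ghioca and T.~Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. 132 (2010).

\bibitem[BGT15]{BGT15} J.~Bell, D.~Ghioca and T.~Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. 53 (2015).

\bibitem[BD]{BD} J.-Y.~Briend and J.~Duval, \emph{Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\PP^k(\C)$}, Publ. Math. IH\'ES 93 (2001).

\bibitem[BCZ]{BCZ} Y.~Bugeaud, P.~Corvaja and U.~Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. 243 (2003).

\bibitem[CL]{CL} W.~Chang and Y.~Luo, \emph{Sharp bounds for totally invariant cycles of projective varieties}, arXiv:2607.27738.

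\bibitem[Cha]{Cha} M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France 117 (1989).

\bibitem[DNT]{DNT} T.-C.~Dinh, V.-A.~Nguy\^en and T.~T.~Truong, \emph{Equidistribution for meromorphic maps with dominant topological degree}, Indiana Univ. Math. J. 64 (2015).

\bibitem[Fak]{Fak} N.~Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. 18 (2003).

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GT]{GT} T.~Gauthier and J.~Taflin, \emph{Sparsity and uniformity in dynamical Manin--Mumford problems}, arXiv:2610.15169.

\bibitem[GNY]{GNY} D.~Ghioca, K.~Nguyen and H.~Ye, \emph{The dynamical Manin--Mumford conjecture and the dynamical Bogomolov conjecture for endomorphisms of $(\PP^1)^n$}, Compos. Math. 154 (2018).

\bibitem[GTZ]{GTZ} D.~Ghioca, T.~Tucker and S.-W.~Zhang, \emph{Towards a dynamical Manin--Mumford conjecture}, Int. Math. Res. Not. (2011).

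\bibitem[Gue]{Gue} V.~Guedj, \emph{Ergodic properties of rational mappings with large topological degree}, Ann. of Math. 161 (2005).

\bibitem[HT]{HT} L.-C.~Hsia and T.~Tucker, \emph{Greatest common divisors of iterates of polynomials}, Algebra Number Theory 11 (2017).

\bibitem[JY]{JY} Z.~Ji and J.~W.~Yap, \emph{Non-Archimedean rigidity and the uniform dynamical Manin--Mumford for $(\PP^1)^n$}, arXiv:2610.40152.

\bibitem[Lec]{Lec} C.~Lech, \emph{A note on recurring series}, Ark. Mat. 2 (1953).

\bibitem[LM]{LM} Y.~Luo and S.~Meng, \emph{Totally invariant subvarieties of $\mathbf P^n$}, arXiv:2610.10103.

\bibitem[Mat]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MY]{MY} Y.~Matsuzawa and S.~Yoshikawa, \emph{Totally invariant subsets of endomorphisms of projective space}, arXiv:2611.36041.

\bibitem[NWY]{NWY} J.~Noguchi, J.~Winkelmann and K.~Yamanoi, \emph{The second main theorem for holomorphic curves into semi-abelian varieties II}, Forum Math. 20 (2008).

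\bibitem[Sil]{Sil} J.~H.~Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. 145 (2005).

\bibitem[Sze]{Sze} E.~Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. 27 (1975).

\bibitem[Xie]{Xie} J.~Xie, \emph{Algebraic dynamics of the lifts of Frobenius}, Algebra Number Theory 12 (2018).

\bibitem[Yam]{Yam} K.~Yamanoi, \emph{Holomorphic curves in abelian varieties and intersections with higher codimensional subvarieties}, Forum Math. 16 (2004).

\bibitem[Zha]{Zha} S.-W.~Zhang, \emph{Distributions in algebraic dynamics}, Surveys in Differential Geometry X, International Press, 2006.

\bibitem[Zho]{Zho} G.~Zhong, \emph{Totally invariant divisors of int-amplified endomorphisms of normal projective varieties}, arXiv preprint, 2019.

\end{thebibliography}

\end{document}
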